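\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\renewcommand\O{\mathcal{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\calC{\mathcal{C}}
\newcommand\calF{\mathcal{F}}
\newcommand\Tr{\mathrm{Tr}}

\title{The size of the smallest generator of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(\O_K)$ be the least Mahler measure of an algebraic integer generating a number field $K$ of degree $d$ and absolute discriminant $D_K$. Up to a constant, $M(\O_K)$ lies between $D_K^{1/(2d-2)}$ and $D_K$, and it is at most $D_K^{1/2}$ when $d$ is odd. Without the $abc$ conjecture, only isolated exponents in these ranges were known to occur.

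We prove that every exponent occurs. For $d \geq 3$, the cluster points of $\log M(\O_K)/\log D_K$ form the interval $[\frac{1}{2d-2},\frac12]$ if $d$ is odd and $[\frac{1}{2d-2},1]$ if $d$ is even. In every even degree we also determine the cluster points for generators that need not be integral, answering a question of Vaaler and Widmer in those degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $d \geq 3$, and let $D_K$ be the absolute value of its discriminant. Set
\[
M(\O_K) := \min\{M(\alpha) : \alpha \in \O_K,\ \Q(\alpha) = K\}, \qquad
M(K) := \min\{M(\alpha) : \Q(\alpha) = K\},
\]
where $M(\alpha)$ is the Mahler measure of the minimal polynomial of $\alpha$ over $\Z$. Up to constants depending on $d$, these are the heights of the smallest monic and the smallest arbitrary integer polynomial of degree $d$ defining $K$. Mahler's inequality \cite{Mahler} and Minkowski's theorem \cite[Lemma 7.1]{PW} give
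\begin{equation}\label{eq:known}
D_K^{1/(2d-2)} \ll M(K) \leq M(\O_K) \leq D_K.
\end{equation}
If $K$ has a real place, then Minkowski's theorem gives $M(\O_K) \leq D_K^{1/2}$; see the proof of \cite[Theorem 1.2]{VW13}. Bhargava and Vemulapalli \cite{BV1} recently proved Ruppert's conjecture \cite{Ruppert} that $M(K) \ll D_K^{1/2}$ for every $K$.

Much less is known about what happens between these extremes. Let $\calC_d^{\mathrm{int}}$ be the set of limits of $\log M(\O_K)/\log D_K$ along sequences of fields of degree $d$ with $D_K \to \infty$, and define $\calC_d$ in the same way from $M(K)$. Both sets are closed. Vaaler and Widmer \cite{VW15} asked for a description of $\calC_d$, and the integral version of their question is studied in \cite{PPW1, PPW2}.

Earlier results are of two kinds. The first kind exhibits individual exponents. Ruppert \cite{Ruppert} showed that $\frac{1}{2d-2} \in \calC_d$, and it is known that $\frac12 \in \calC_d$ for even $d$; see the introduction of \cite{BV1}. Eldredge and Petersen \cite{EP} showed that $\frac14, \frac13 \in \calC_3^{\mathrm{int}}$, and Dubickas \cite{Dubickas} showed that $\frac1d \in \calC_d^{\mathrm{int}}$. The second kind produces intervals, in even degree and under the $abc$ conjecture. On that assumption, Paudel, Petersen and Wang proved that $\calC_4^{\mathrm{int}} = [\frac16,1]$ \cite{PPW1}, and that $[\frac{2}{3d-2},\frac1d] \subseteq \calC_d^{\mathrm{int}}$ for even $d$ \cite{PPW2}. They obtained three points of the latter interval unconditionally.

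Our main result determines $\calC_d^{\mathrm{int}}$ in every degree, with no hypothesis.

\begin{theorem}\label{thm:main}
Let $d \geq 3$. Then $\calC_d^{\mathrm{int}} = [\frac{1}{2d-2},\frac12]$ if $d$ is odd, and $\calC_d^{\mathrm{int}} = [\frac{1}{2d-2},1]$ if $d$ is even.
\end{theorem}

For arbitrary generators we prove the following.

\begin{theorem}\label{thm:weil}
If $d \geq 4$ is even, then $\calC_d = [\frac{1}{2d-2},\frac12]$. If $d \geq 3$ is odd, then $\calC_d \supseteq [\frac{1}{2d-2},\frac1d]$.
\end{theorem}

We do not determine $\calC_d$ for odd $d$. For its largest element when $d = 3$, see \cite{BV2}.

The difficulty in Theorem \ref{thm:main} is to bound the measure of \emph{every} integral generator from below. For small exponents we do this directly in suitable pure fields, and for the larger exponents in even degree we use the real subfield of a CM field. There remains the range $[\frac1d,\frac12]$ in odd degree, where no subfields need be available. Here we choose the field at random. Fix $\sigma > 0$, let $X$ be large, put $s = X^\sigma$, and define
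\[
\calF := \left\{ f = a_0x^d + \dots + a_d \in \Z[x] \ :\
\begin{array}{l} X < a_0 \leq 2X, \text{ and } f \text{ has a root}\\ \theta_i \in (2is,(2i+1)s) \text{ for each } 1 \leq i \leq d\end{array}\right\}.
\]

\begin{theorem}\label{thm:random}
Let $d \geq 3$ be odd, and fix $\sigma, \epsilon > 0$. As $X \to \infty$, a positive proportion of $f \in \calF$ are irreducible and define a totally real field $K$ of squarefree discriminant with
\[
D_K \asymp X^{2d-2}s^{d(d-1)} \qquad\text{and}\qquad X^{-\epsilon}(Xs)^{d-1} \leq M(\O_K) \ll (Xs)^{d-1}.
\]
\end{theorem}

The proof has two parts. In Section \ref{sec:small} we show that the order $R_f$ attached to $f$ almost never contains an unexpected element of small measure. In Section \ref{sec:sieve} we show that $R_f$ is often the maximal order, by extending the squarefree sieve of Bhargava, Shankar and Wang \cite{BSW} in odd degree to the family $\calF$, however large $\sigma$ may be. This takes the place of the $abc$ conjecture.

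Implied constants may depend on $d$ and on the fixed parameters $\sigma$, $\tau$ and $\epsilon$.

\section{Elements of small Mahler measure}\label{sec:small}

Let $f = a_0x^d + \dots + a_d \in \Z[x]$ have degree $d$ and distinct roots $\theta_1,\dots,\theta_d$, and let $\theta$ be the class of $x$ in $\Q[x]/(f)$. For $\alpha$ in this algebra, let $\alpha_i$ be its image under $\theta \mapsto \theta_i$, and put
\[
m(\alpha) := \prod_{i=1}^d \max\{1,|\alpha_i|\}.
\]
This equals $M(\alpha)$ when $f$ is irreducible and $\alpha$ is an integral generator. Let
\[
\zeta_i := a_0\theta^i + a_1\theta^{i-1} + \dots + a_i \quad (0 \leq i \leq d-1), \qquad R_f := \Z + \Z\zeta_1 + \dots + \Z\zeta_{d-1}.
\]
It is classical that $R_f$ is an order whose discriminant is the discriminant $\Delta(f)$ of $f$; see \cite[\S 1]{BSW}. Our goal in this section is the following statement, in which $d$ may have either parity.

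\begin{theorem}\label{thm:generic}
Fix $\sigma,\epsilon > 0$. For all but $o(\#\calF)$ polynomials $f \in \calF$, every $\alpha \in R_f \setminus \Z$ satisfies $m(\alpha) \geq X^{-\epsilon}(Xs)^{d-1}$.
\end{theorem}

Lemke Oliver and Thorne \cite{LOT} count the points of $\O_K$ in a region $m(\alpha) \leq Y$ of Minkowski space, uniformly in $K$. We need this region to contain no irrational points at all, and we will certify this by finding short vectors in a dual lattice. Since $f(x)/(x-\theta) = \sum_i \zeta_i x^{d-1-i}$, Euler's formula for the dual basis reads
\begin{equation}\label{eq:euler}
\Tr\left(\frac{\zeta_i\theta^j}{f'(\theta)}\right) = \begin{cases} 1 & \text{if } i+j = d-1,\\ 0 & \text{otherwise}\end{cases} \qquad (0 \leq i,j \leq d-1).
\end{equation}
Thus the coordinates of $\alpha = x_0 + x_1\zeta_1 + \dots + x_{d-1}\zeta_{d-1}$ satisfy
\begin{equation}\label{eq:coords}
x_{d-1-j} = \sum_{i=1}^d \frac{\alpha_i\theta_i^j}{f'(\theta_i)} \qquad (0 \leq j \leq d-2).
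\end{equation}

We first use \eqref{eq:coords} in pure fields, where no averaging is needed. This will supply the small exponents in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:pure}
Let $u,v > 1$ be coprime and squarefree, and let $f = ux^d - v$. Then $K = \Q[x]/(f)$ is a field, $D_K \asymp (uv)^{d-1}$, and $d^d\O_K \subseteq R_f = \Z + \sum_{j=1}^{d-1}\Z u\theta^j$.
\end{lemma}

\begin{proof}
The polynomial $f$ is Eisenstein, and every prime dividing $uv$ is totally ramified in $K$. Hence $(uv)^{d-1} \mid D_K$. On the other hand, $[\O_K:R_f]^2D_K = |\Delta(f)| = d^d(uv)^{d-1}$.
\end{proof}

Let $e$ be the number of nonreal $d$th roots of unity, so that $e = d-1$ for odd $d$ and $e = d-2$ for even $d$.

\begin{proposition}\label{prop:pure}
Fix $0 < \tau < 1/e$, with $\tau < 1/3$ if $d = 3$. For all large $H$ there is a field $K$ of degree $d$ with $D_K \asymp H^{2d-2}$ and $M(\O_K) \asymp H^{1+e\tau}$.
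\end{proposition}

\begin{proof}
Choose a prime $h \asymp H^\tau$. The proportion of $u \in (H,2H]$ for which $h \mid u$, or one of $u$ and $u+h$ is not squarefree, is at most $2(1-6/\pi^2) + o(1) < 1$. Take $u$ outside this set, put $v = u+h$, and let $K$ be as in Lemma \ref{lem:pure}.

The integer $u(1+\theta+\dots+\theta^{d-1}) = h/(\theta-1)$ generates $K$. It has size $\asymp H$ at the positive root of $f$ and size $\asymp h$ at the other roots. If $d$ is even, we subtract a rational integer so that its value at the negative root is at most $1$ in size. This proves $M(\O_K) \ll Hh^e$.

For the lower bound, by Lemma \ref{lem:pure} it is enough to show that $m(\alpha) \gg Hh^e$ for $\alpha \in R_f \setminus \Z$. We may assume that $m(\alpha) \leq Hh^e$, so that $m(\alpha) = o(H^2)$. Formula \eqref{eq:coords} becomes
\begin{equation}\label{eq:purecoords}
x_j = \frac{1}{du}\sum_{l=1}^d \alpha_l\theta_l^{-j} \qquad (1 \leq j \leq d-1),
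\end{equation}
and here $|\theta_l| \asymp 1$. When we expand $x_ix_{j+1} - x_{i+1}x_j$ for $1 \leq i,j \leq d-2$, the terms in $\alpha_l^2$ cancel. This integer is therefore $O(m(\alpha)/H^2)$, so it is zero. It follows that $x_j = ta^{d-1-j}b^{j-1}$ for $1 \leq j \leq d-1$, with coprime integers $a,b$ and a nonzero integer $t$. Summing the geometric series gives
\[
\alpha = x_0 + t\,\frac{ua^{d-1}\theta - vb^{d-1}}{a - b\theta}.
\]

Put $q = \max\{|a|,|b|\}$ and $F = ua^d - vb^d = u(a^d-b^d) - hb^d$. By \eqref{eq:purecoords}, some conjugate of $\alpha$ has size $\gg Hq^{d-2}$. The corresponding root of $f$ is real, since otherwise $m(\alpha) \gg H^2$. At each nonreal root,
\[
2|\alpha_l| \geq |\alpha_l - \overline{\alpha_l}| = \frac{|tF|\,|\theta_l - \overline{\theta_l}|}{|a-b\theta_l|^2} \gg \frac{|F|}{q^2}.
\]
Therefore
\[
m(\alpha) \gg Hq^{d-2}\max\{1,|F|/q^2\}^e.
\]
If $a^d = b^d$, then $q = 1$ and $|F| = h$. If $a^d \neq b^d$ and $q \leq H/(2h)$, then $|a^d-b^d| \geq q^{d-1}$, so $|F| \geq Hq^{d-1}/2 \gg hq^2$. Finally, if $q > H/(2h)$, then $q^{d-2} \gg h^e$, because our hypotheses imply $(1-\tau)(d-2) \geq e\tau$. In each case $m(\alpha) \gg Hh^e$.
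\end{proof}

We now return to the family $\calF$. It consists of the integer points in the image of a fixed bounded convex polytope $\mathcal{R}$, of positive volume, under the map $\mathrm{diag}(X,Xs,\dots,Xs^d)$. Hence
\begin{equation}\label{eq:V}
\#\calF \sim \mathrm{vol}(\mathcal{R})\,V, \qquad V := X^{d+1}s^{d(d+1)/2},
\end{equation}
and $\calF$ is equidistributed modulo any fixed integer. Put
\[
n := d-1, \qquad E := Xs^n, \qquad \Xi := \prod_{i=1}^d [2i,2i+1].
\]
Then $|f'(\theta_i)| \asymp E$ for all $f \in \calF$.

We use the quantitative nondivergence theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM}. We state it for polynomial maps, for which its goodness hypothesis holds with constants depending only on the degree and the number of variables \cite[\S 3]{BKM}.

\begin{lemma}[Kleinbock--Margulis]\label{lem:KM}
Let $\mathcal{B} \subset \R^n$ be a ball. Let $A(\xi)$ be an $n \times n$ matrix of real polynomials of degree at most $n$, invertible on the concentric ball of $3^n$ times the radius. Suppose that $0 < \rho \leq 1/n$, and that
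\[
\sup_{\xi \in \mathcal{B}} \|(\wedge^r A(\xi))w\| \geq \rho \qquad \text{for all } 1 \leq r \leq n \text{ and all nonzero } w \in \wedge^r\Z^n,
\]
in the maximum norm. Then for $0 < t \leq \rho$, the set of $\xi \in \mathcal{B}$ for which $A(\xi)\Z^n$ has a nonzero vector of norm less than $t$ has measure $O_n((t/\rho)^c\,\mathrm{vol}\,\mathcal{B})$, where $c = c(n) > 0$.
\end{lemma}

\begin{lemma}\label{lem:good}
Fix $\nu > 0$, and let $B_1,\dots,B_d \geq 1$ satisfy
\begin{equation}\label{eq:weights}
B_1\cdots B_d \leq (X^{1-2\nu}s)^n.
\end{equation}
For every $\xi \in \Xi$ outside a set of measure $o(1)$, there are $n$ linearly independent polynomials $Q \in \Z[x]$ of degree less than $n$ such that
\begin{equation}\label{eq:Q}
|Q(s\xi_i)| \ll X^{-\nu}E/B_i \qquad (1 \leq i \leq d).
\end{equation}
\end{lemma}

\begin{proof}
Permute the coordinates so that $B_d$ is the smallest of the $B_i$. By Lagrange interpolation, \eqref{eq:Q} for $i = d$ follows from \eqref{eq:Q} for $i \leq n$. We may therefore work with $\xi = (\xi_1,\dots,\xi_n)$. Cover its range by finitely many fixed balls, small enough that the coordinates remain distinct on the enlarged balls of Lemma \ref{lem:KM}.

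For $1 \leq i \leq n$, write
\[
L_i(x) = \prod_{l \leq n,\ l \neq i}(x-\xi_l) = \sum_{j=0}^{n-1}L_{ij}(\xi)x^j.
\]
The product of the matrix $L = (L_{ij})$ and the Vandermonde matrix $\mathcal{V} = (\xi_l^j)_{j,l}$ is $\mathrm{diag}(L_i(\xi_i))$. Define
\[
A(\xi)_{ij} := X^{-2\nu}\,\frac{E}{B_i}\,s^{-j}L_{ij}(\xi).
\]

Fix $r$ and a nonzero $w = (w_J) \in \wedge^r\Z^n$. Let $I \subseteq \{1,\dots,n\}$ index the $r$ smallest of $B_1,\dots,B_n$, so that $\prod_{i \in I}B_i \leq (X^{1-2\nu}s)^r$. The $I$th coordinate of $(\wedge^rA(\xi))w$ is
\begin{equation}\label{eq:wedge}
\frac{X^{-2\nu r}E^r}{\prod_{i\in I}B_i}\ \sum_J w_J\,s^{-\sum_{j \in J}j}\,\det L_{I,J}(\xi).
\end{equation}
By Jacobi's formula for the minors of an inverse, $\det L_{I,J}$ is $\pm\det\mathcal{V}_{J^c,I^c}$ times a nonzero rational function independent of $J$. For different $J$, these minors of $\mathcal{V}$ have no monomial in common. The polynomials $\det L_{I,J}$ are therefore linearly independent as $J$ varies. It follows that the supremum of the absolute value of the sum in \eqref{eq:wedge} on each of our balls is
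\[
\gg \max_J |w_J|s^{-\sum_{j\in J} j} \geq s^{-r(n-1)}.
\]
The factor in front of the sum is at least $s^{r(n-1)}$. Thus Lemma \ref{lem:KM} applies with $\rho \gg 1$.

Outside a set of measure $o(1)$, the lattice $A(\xi)\Z^n$ consequently has no nonzero vector shorter than $X^{-\nu}$. By Mahler's transference theorem, its dual then has $n$ independent vectors of length $O(X^\nu)$. This dual consists of the vectors
\[
\left(\frac{X^{2\nu}B_i\,Q(s\xi_i)}{E\,L_i(\xi_i)}\right)_{1 \leq i \leq n}, \qquad Q \in \Z[x],\ \deg Q < n,
\]
and \eqref{eq:Q} follows.
\end{proof}

We still have to pass from real points $\xi$ to roots of integer polynomials. The same polynomials $Q$ accomplish this, since they force $\calF$ to have the expected number of members with roots near $s\xi$. The use of nondivergence to construct algebraic numbers with conjugates near prescribed points appears in work of Beresnevich, Bernik and G\"otze \cite{BBG}.

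\begin{proof}[Proof of Theorem \ref{thm:generic}]
Put $\nu = \epsilon/(4n)$. If $m(\alpha) < X^{-\epsilon}(Xs)^n$, round each $\max\{1,|\alpha_i|\}$ up to a power $B_i$ of $\lfloor X^{\epsilon/(2d)}\rfloor$. The resulting positive integers satisfy \eqref{eq:weights}, and there are $O(1)$ possibilities for them. It is thus enough to fix $B_1,\dots,B_d$ and prove that, for almost all $f \in \calF$,
\begin{equation}\label{eq:claim}
\alpha \in R_f \text{ and } |\alpha_i| \leq B_i \text{ for all } i \quad\Longrightarrow\quad \alpha \in \Z.
\end{equation}

Divide $\Xi$ into cells $I_1\times\dots\times I_d$, where $I_i$ has length $1/B_i$. Call a cell \emph{good} if it contains a point at which the conclusion of Lemma \ref{lem:good} holds. The good cells have total measure $1-o(1)$. For the polynomials $Q$ attached to such a point, interpolation shows that $Q(sx)$ has coefficients $O(X^{-\nu}E)$. By the mean value theorem, \eqref{eq:Q} then holds throughout the cell, with a larger constant.

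Suppose that $f \in \calF$ has $(\theta_1/s,\dots,\theta_d/s)$ in a good cell, and let $\alpha$ satisfy the hypothesis of \eqref{eq:claim}. For each of the $n$ polynomials $Q = \sum_j q_jx^j$, formula \eqref{eq:coords} gives
\[
\sum_{j=0}^{n-1} q_jx_{n-j} = \sum_{i=1}^d\frac{\alpha_iQ(\theta_i)}{f'(\theta_i)} = O(X^{-\nu}).
\]
The left side is an integer, so it vanishes. As the $Q$ are independent, $x_1 = \dots = x_n = 0$, and \eqref{eq:claim} holds for $f$.

It remains to show that the good cells account for almost all of $\calF$. Fix a good cell, with center $\mu$, and an integer $a_0 \in (X,2X]$. Put $f_* = a_0\prod_i(x-s\mu_i)$. Let $\Omega$ be the set of real polynomials $g$ of degree at most $n$ such that $f_*+g$ has a root in the interior of each $sI_i$. Equivalently, $f_*+g$ has the same nonzero sign as $f_*$ at the $2d$ endpoints of these intervals. Thus $\Omega$ is convex. At the endpoints of $sI_i$ we have $|f_*| \asymp sE/B_i$.

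The polynomials $Q$ and $xQ$ together span the real polynomials of degree at most $n$. Choose a basis $g_1,\dots,g_d$ from among them, and let $P = \{\sum_j t_jg_j : |t_j| \leq 1\}$. Each $g_j$ is $O(X^{-\nu}sE/B_i)$ on $sI_i$. Hence $P \subseteq \delta\Omega$ for some $\delta \ll X^{-\nu}$.

Since the $g_j$ have integer coefficients, $P$ contains a fundamental domain $P_0$, of volume $1$, for the lattice of integer polynomials of degree at most $n$. The sets $g+P_0$ with $f_*+g \in \Z[x]$ tile the space. If one of them meets $(1-\delta)\Omega$, then $g \in (1-\delta)\Omega - P \subseteq \Omega$, by the symmetry of $P$ and the convexity of $\Omega$. So the number of $f \in \calF$ with leading coefficient $a_0$ and scaled roots in the interior of our cell is at least
\[
(1-\delta)^d\,\mathrm{vol}\,\Omega = (1-o(1))\,a_0^d\,s^{d(d+1)/2}\int_{I_1\times\dots\times I_d}\prod_{i<j}|\xi_i-\xi_j|\,d\xi.
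\]
Summing over $a_0$ and the good cells gives $(1-o(1))\mathrm{vol}(\mathcal{R})V$. By \eqref{eq:V}, this finishes the proof.
\end{proof}

\section{Squarefree discriminants in skew boxes}\label{sec:sieve}

Throughout this section $d = 2k+1 \geq 3$ is odd. We prove the following.

\begin{theorem}\label{thm:sieve}
For every fixed $\sigma > 0$, a positive proportion of $f \in \calF$ are irreducible and have squarefree discriminant.
\end{theorem}

The essential point is a tail estimate.

\begin{proposition}\label{prop:tail}
The number of irreducible $f \in \calF$ for which there are a prime $p > X^{1/2}$ and an integer $r$ with $f(r) \equiv f'(r) \equiv 0 \pmod{p^2}$ is $o(V)$.
\end{proposition}

The strategy is that of Bhargava, Shankar and Wang \cite{BSW}. We lift $f$ to a pair of integral symmetric matrices with a common isotropic subspace that records $p$. Such pairs are rare away from the cusp, while $p$ must be small deep in the cusp. For boxes with equal sides, the intermediate region is treated in \cite{HSV, BSW}. Our two matrices have very different sizes, so we give the whole argument.

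Let $f$ be irreducible, let $K = \Q(\theta)$, and define bilinear forms on $K$ by
\[
\Phi(x,y) := \Tr\left(\frac{xy}{f'(\theta)}\right), \qquad \Psi(x,y) := \Phi(\theta x,y).
\]
Let $U_\Z$ and $U$ be the spans of $1,\theta,\dots,\theta^{k-1}$ over $\Z$ and $\Q$. By \eqref{eq:euler}, both forms vanish on $U \times U$.

\begin{lemma}\label{lem:lattice}
If $f(r) \equiv f'(r) \equiv 0 \pmod{p^2}$, then there is a full lattice $\Lambda \subset K$ on which $\Phi$ and $\Psi$ take integer values, such that $\Phi$ has determinant $\pm a_0$ on $\Lambda$ and $\Lambda\cap U$ has index $p$ in $U_\Z$.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $\theta - r$ preserves $\Phi$ and $U_\Z$ and replaces $\Psi$ by $\Psi - r\Phi$. So we may assume that $p^2$ divides $a_{d-1}$ and $a_d$. Let $\Lambda_0$ be the lattice with basis
\[
1,\theta,\dots,\theta^{k-1},\ \zeta_k,\dots,\zeta_{d-1}.
\]
By \eqref{eq:euler}, $\Phi(\zeta_i,y)$ is the coefficient of $\theta^{d-1-i}$ when $y$ is written in the basis $1,\dots,\theta^{d-1}$. For $y \in \Lambda_0$, both $y$ and $\theta y$ have integer coefficients in this basis, because $\theta\zeta_{d-1} = -a_d$. Hence both forms are integral on $\Lambda_0$. The determinant of $\Phi$ on the power basis is $\pm a_0^{-d}$, so on $\Lambda_0$ it is $\pm a_0^{2(k+1)-d} = \pm a_0$.

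Write $\omega = \zeta_{d-1}$. Then $\Phi(\omega,1) = 1$, $\Phi(\omega,\omega) = a_{d-1}$, and $\Psi(\omega,y) = -a_d\Phi(1,y)$. The lattice $\Lambda_1 = \{y \in \Lambda_0 : p \mid \Phi(\omega,y)\}$ has index $p$ in $\Lambda_0$ and contains $\omega$. Put $\Lambda = \Lambda_1 + \Z\omega/p$. The preceding formulas show that both forms are integral on $\Lambda$. Since $\omega$ is one of the basis vectors of $\Lambda_0$, we have $[\Lambda:\Lambda_1] = p$, so the determinant is unchanged. For the same reason $\Lambda\cap U = \Lambda_1\cap U$, which has index $p$ in $U_\Z$.
\end{proof}

The next two facts are familiar from the theory of pencils of quadrics (see \cite[\S 3]{BSW}), and have short direct proofs.

\begin{lemma}\label{lem:unique}
The only $k$-dimensional $\Q$-subspace of $K$ on which both $\Phi$ and $\Psi$ vanish is $U$.
\end{lemma}

\begin{proof}
Let $W$ be such a subspace. Then $W+\theta W$ is $\Phi$-orthogonal to $W$, so it has dimension at most $k+1$. Put $W_j = \{w : w,\theta w,\dots,\theta^jw \in W\}$. Then $W_{j+1}$ is the kernel of the map $W_j \to (W+\theta W)/W$ given by $w \mapsto \theta^{j+1}w$. Hence $\dim W_j \geq k-j$. Any nonzero $w \in W_{k-1}$ satisfies $W = wU$. The vanishing of the forms now says that $\Phi(w^2,\theta^j) = 0$ for $0 \leq j \leq d-2$. By \eqref{eq:euler}, $w^2 \in \Q$. As $d$ is odd, $w \in \Q$.
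\end{proof}

\begin{lemma}\label{lem:thin}
In any cube of side $Y \geq 2$ in the space of pairs of symmetric $d\times d$ matrices, $O(Y^{d(d+1)-1/3})$ integral pairs vanish on a common rational subspace of dimension $k$.
\end{lemma}

\begin{proof}
The variety of pairs together with such a subspace is a vector bundle over the Grassmannian. It is absolutely irreducible, and its dimension is $d(d+1)$, the same as that of the space of pairs. Its projection to that space is not birational. Indeed, a generic complex pair is simultaneously diagonal and nondegenerate. If it had a unique such subspace, that subspace would be stable under all sign changes, hence a coordinate subspace, and the forms would not vanish on it.

Our pairs therefore form a thin set. By the theorem of Cohen and Serre \cite[Chapter 13]{Serre}, a thin subset of $\Z^N$ has $O(Y^{N-1/2}\log Y)$ points in a cube of side $Y$. This bound comes from the large sieve and is independent of the position of the cube.
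\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
For each $f$ being counted, choose $p$ and a lattice $\Lambda$ as in Lemma \ref{lem:lattice}. Put $Y = X^{1/d}$. Give $K\otimes\R = \R^d$ the norm $\|y\| = \kappa(\sum_i y_i^2)^{1/2}$, with $\kappa$ chosen so that $\Lambda$ has covolume $1$. Computing the determinant of $\Phi$ gives $\kappa^{-2d} = a_0\prod_i|f'(\theta_i)|$. Hence $\kappa^{-2} \asymp YE$, and
\begin{equation}\label{eq:sizes}
\kappa \asymp Y^{-k-1}s^{-k}, \qquad |\Phi(x,y)| \ll Y\|x\|\|y\|, \qquad |\Psi(x,y)| \ll Ys\|x\|\|y\|.
\end{equation}
Choose a reduced basis $e_1,\dots,e_d$ of $\Lambda$. Thus $\|e_i\| \asymp \lambda_i$, where $\lambda_1 \leq\dots\leq\lambda_d$ are integral powers of $2$ with product $\asymp 1$. Let $K_i$ be the $\Q$-span of $e_1,\dots,e_i$.

We claim that
\begin{equation}\label{eq:constraints}
Y\lambda_i\lambda_{d+1-i} \gg 1 \quad (1 \leq i \leq d), \qquad Ys\lambda_i\lambda_{d-i} \gg 1 \quad (1 \leq i \leq d-1).
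\end{equation}
If the first bound failed, then by \eqref{eq:sizes} and integrality $\Phi$ would vanish on $K_i\times K_{d+1-i}$, although it is nondegenerate. If the second failed, both forms would vanish on $K_i\times K_{d-i}$. Then $K_i$ would be the $\Phi$-orthogonal complement of $K_{d-i}$, and $\theta K_i \subseteq K_i$, which is impossible in the field $\Q(\theta)$. This proves \eqref{eq:constraints}. It follows that $\lambda_d \ll (Ys)^k$ and $\lambda_1 \gg 1/(Y\lambda_d)$. So there are $O((\log X)^d)$ possible tuples $\lambda = (\lambda_i)$, and it suffices to save a power of $X$ for each of them.

Fix $\lambda$. For integers $0 \leq u_{ij} < \lambda_j/\lambda_i$, the vectors $e_j + \sum_{i<j}u_{ij}e_i$ form a basis of $\Lambda$ and have lengths $O(\lambda_j)$. Different choices give different pairs of Gram matrices for $\Phi$ and $\Psi$. Indeed, a linear map preserving both forms commutes with $\theta$, so it is multiplication by an element of $K$, and it is the identity if it fixes $e_1$. Thus $f$ gives rise to $\prod_{i<j}\lambda_j/\lambda_i$ pairs of integral symmetric matrices, with entries $O(Y\lambda_i\lambda_j)$ and $O(Ys\lambda_i\lambda_j)$ respectively. Each pair determines $f$, since $\det(x\Phi-\Psi) = \pm f(x)$.

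We have $\prod_{i\leq j}(Y\lambda_i\lambda_j)(Ys\lambda_i\lambda_j) \asymp V$. By \eqref{eq:constraints}, the total number of pairs with entries of these sizes is therefore
\[
\ll V\prod_{\substack{i\leq j\\ i+j\leq d}}\max\left\{1,\frac{1}{Y\lambda_i\lambda_j}\right\}\prod_{\substack{i\leq j\\ i+j\leq d-1}}\max\left\{1,\frac{1}{Ys\lambda_i\lambda_j}\right\}.
\]
To bound the number of $f$, we multiply this by $\prod_{u<v}\lambda_u/\lambda_v$. As $(i,j)$ runs over the indices of the first product, $(j,d+1-i)$ runs once over the pairs $u<v$ with $u+v \geq d+1$. As $(i,j)$ runs over the indices of the second, $(i,d-j)$ runs once over the pairs $u<v$ with $u+v \leq d$. Hence the number of $f$ with the given $\lambda$ is
\begin{equation}\label{eq:count}
\ll V\prod_{\substack{i\leq j\\ i+j\leq d}}\varphi_{ij}\prod_{\substack{i\leq j\\ i+j\leq d-1}}\psi_{ij},
\end{equation}
where
\[
\varphi_{ij} = \max\left\{\frac{\lambda_j}{\lambda_{d+1-i}},\frac{1}{Y\lambda_i\lambda_{d+1-i}}\right\}, \qquad
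\psi_{ij} = \max\left\{\frac{\lambda_i}{\lambda_{d-j}},\frac{1}{Ys\lambda_j\lambda_{d-j}}\right\}.
\]
All of these factors are $O(1)$.

Let $\delta > 0$ be small in terms of $d$ and $\sigma$. If some factor is less than $X^{-\delta}$, then \eqref{eq:count} gives the required saving, so suppose that none is. Write $a \approx b$ to mean $X^{-C\delta} \ll a/b \ll X^{C\delta}$ for some $C$ depending only on $d$. From $\varphi_{ii}$ and $\psi_{1i}$ we obtain, for $1 \leq i \leq k$,
\begin{align}
\lambda_{d+1-i} &\leq X^\delta\lambda_i \quad\text{or}\quad Y\lambda_i\lambda_{d+1-i} \approx 1, \label{eq:alt1}\\
\lambda_{d-i} &\leq X^\delta\lambda_1 \quad\text{or}\quad Ys\lambda_i\lambda_{d-i} \approx 1. \label{eq:alt2}
\end{align}

Suppose first that $\lambda_{k+1} \leq X^\delta\lambda_1$. By \eqref{eq:constraints} we have $Y\lambda_{k+1}^2 \gg 1$, so $Y\lambda_1^2 \gg X^{-2\delta}$. Either alternative in \eqref{eq:alt1} with $i=1$ now gives $\lambda_d \approx \lambda_1$. Thus $\lambda_i \approx 1$ for all $i$, and our pairs of matrices lie in a union of $O(VX^{O(\delta)}Y^{-d(d+1)})$ cubes of side $Y$. Both forms vanish on $U$, so Lemma \ref{lem:thin} bounds the number of $f$ by $O(VX^{O(\delta)}Y^{-1/3})$. This saves a power of $X$ when $\delta$ is small.

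Suppose instead that $\lambda_{k+1} > X^\delta\lambda_1$. We show that no $f$ arises. The second alternative in \eqref{eq:alt2} holds for all $i \leq k$. Multiplying these relations gives $\lambda_d \approx (Ys)^k$. Comparing them with the bounds $Y\lambda_{i+1}\lambda_{d-i} \gg 1$ gives
\[
\lambda_{i+1} \gg X^{-O(\delta)}s\lambda_i \qquad (1 \leq i \leq k).
\]
Since $\delta$ is small in terms of $\sigma$, this excludes the first alternative in \eqref{eq:alt1} for every $i \leq k$. The second alternatives in \eqref{eq:alt1} and \eqref{eq:alt2} then give $\lambda_1 \approx Y^{-1}(Ys)^{-k} \asymp \kappa$ and $\lambda_{i+1} \approx s\lambda_i$ for $i<k$. That is,
\[
\lambda_i \approx \kappa s^{i-1} \qquad (1 \leq i \leq k).
\]
In particular $Ys\lambda_k^2 \approx 1/(Xs)$, so both forms vanish on $K_k$. By Lemma \ref{lem:unique}, $K_k = U$. The covolume of $\Lambda\cap U$ is therefore $O(\lambda_1\cdots\lambda_k)$. On the other hand, the numbers $\theta_i/s$ are bounded and differ from one another by at least $1$, so $U_\Z$ has covolume $\asymp \prod_{i\leq k}\kappa s^{i-1}$. Thus $p = [U_\Z:\Lambda\cap U] \ll X^{O(\delta)}$, contrary to $p > X^{1/2}$.
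\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Modulo each prime, a proportion $\gg 1$ of coefficient vectors give an irreducible polynomial of degree $d$. By equidistribution, only $o(V)$ members of $\calF$ are reducible.

Let $\rho_p$ be the proportion of coefficient vectors modulo $p^2$ with $p^2 \mid \Delta$. We have $\rho_p < 1$ because separable polynomials exist modulo $p$, and $\rho_p \ll p^{-2}$ because $\Delta$ is an irreducible polynomial. Hence $c := \prod_p(1-\rho_p) > 0$. For fixed $Z > d$, a proportion at least $c-o(1)$ of $f \in \calF$ have $p^2 \nmid \Delta(f)$ for all $p \leq Z$. The family $\calF$ lies in a box of volume $O(V)$ with all sides at least $X$, so the primes $Z < p \leq X^{1/2}$ remove $O(V/Z)$ polynomials. Taking $Z$ large, it remains to show that the primes $p > X^{1/2}$ remove $o(V)$. Suppose that $p^2 \mid \Delta(f)$ for such a prime, and write $\Delta' = \partial\Delta/\partial a_d$.

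If $p \mid a_0$, then $p \leq 2X$. The congruences $a_0 \equiv \Delta \equiv 0 \pmod p$ have $O(p^{d-1})$ solutions, so this case contributes $O(\sum_{p>X^{1/2}}V/p^2) = o(V)$.

If $p \nmid a_0$ and $p \mid \Delta'(f)$, then $p$ divides the resultant of $\Delta$ and $\Delta'$ with respect to $a_d$. This resultant is a nonzero polynomial in $a_0,\dots,a_{d-1}$, and it vanishes for $O(V/X)$ members of $\calF$. Where it does not vanish, it leaves $O(1)$ choices for $p$. As a polynomial in $a_d$, the discriminant has leading coefficient $\pm d^da_0^{d-1}$, so $a_d$ lies in at most $d-1$ classes modulo $p$. This case contributes $O(VX^{-1/2})$.

Finally, suppose that $p \nmid a_0\Delta'(f)$. We have $\Delta(f) = \pm d^da_0^{d-1}\prod_j f(\gamma_j)$, where the roots $\gamma_1,\dots,\gamma_{d-1}$ of $f'$ are integral over $\Z_p$. Since $p \mid \Delta(f)$ and $p \nmid \Delta'(f)$, exactly one factor $f(\gamma_j)$ is a nonunit. This $\gamma_j$ is fixed by the Galois group of $\Q_p$, so it lies in $\Z_p$, and $p^2 \mid f(\gamma_j)$. Taking $r \equiv \gamma_j \pmod{p^2}$, we conclude by Proposition \ref{prop:tail}.
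\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:random}}

By Theorems \ref{thm:generic} and \ref{thm:sieve}, a positive proportion of $f \in \calF$ are irreducible, have squarefree discriminant, and satisfy the conclusion of Theorem \ref{thm:generic}. For these $f$ we have $\O_K = R_f$. Hence
\[
D_K = \Delta(f) \asymp X^{2d-2}s^{d(d-1)} \qquad\text{and}\qquad M(\O_K) \geq X^{-\epsilon}(Xs)^{d-1}.
\]
The integral generator $a_0\theta - \lfloor a_0\theta_1\rfloor$ has one conjugate in $[0,1)$, and the others are $O(Xs)$. This proves Theorem \ref{thm:random}.

In even degree we need one more family. To control its discriminant we use Kedlaya's device \cite{Kedlaya} of choosing a polynomial whose derivative splits over $\Q$.

\begin{proposition}\label{prop:cm}
Let $d = 2k \geq 4$ and fix $\tau > 0$. For all large integers $T$ there is a CM field $K$ of degree $d$ with $D_K \asymp T^{k(d-1+\tau)}$ and $M(\O_K) \asymp T^{k(1+\tau)}$.
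\end{proposition}

\begin{proof}
Take a monic real polynomial with $k$ distinct positive roots and degree $k$. Perturb its critical points to rational numbers, remove its constant term, and rescale the variable by a sufficiently divisible integer. This gives a monic $G \in \Z[x]$ with $G(0) = 0$, with $G \equiv x^k \pmod 2$, and with $G' = k\prod_i(x-b_i)$ for integers $b_i$. It also gives a compact interval $J$ of positive length such that $G+y$ has $k$ distinct positive roots for every $y \in J$.

For an integer $c \in T^kJ$, put $g(x) = T^kG(x/T)+c$. The $k$ integers
\[
g(0),\ g(Tb_1),\ \dots,\ g(Tb_{k-1})
\]
are translates of $c$ and have size $\asymp T^k$. The number of $c$ for which one of them is divisible by the square of an integer greater than $8k$ is at most $\frac18|J|T^k + O(T^{k/2})$. We may therefore choose $c \equiv 2 \pmod 4$ for which this does not happen. Then $g$ is Eisenstein at $2$. Let $\gamma$ be a root and put $F = \Q(\gamma)$. All conjugates of $\gamma$ are positive and $\asymp T$.

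If $\Z[\gamma]$ is not maximal at a prime $\ell > 8k$, then $g \in \mathfrak{m}^2$ for some maximal ideal $\mathfrak{m} \ni \ell$ of $\Z[x]$. Then $g' \in \mathfrak{m}$, so $\mathfrak{m} = (\ell,x-Tb_i)$ for some $i$, and $\ell^2 \mid g(Tb_i)$. This has been excluded. The primes $\ell \leq 8k$ divide $\Delta(g) = \pm k^k\prod_i g(Tb_i)$ to bounded powers. Thus $\Z[\gamma]$ has bounded index, and $D_F \asymp T^{k(k-1)}$.

Choose a prime $p \asymp T^\tau$ not dividing $c\Delta(g)$, and let $K = F(\sqrt{-p\gamma})$. Its relative discriminant $\mathfrak{d}$ divides $4p\gamma$. Every prime of $F$ above $p$ ramifies in $K$. For each prime $\ell > 8k$ dividing $c$, a prime of norm $\ell$ divides $\gamma$ exactly once, and so it also ramifies. The product of these $\ell$ is $\gg |c|$. Therefore $N\mathfrak{d} \asymp (pT)^k$, and $D_K = D_F^2N\mathfrak{d}$ has the stated size.

The integer $\sqrt{-p\gamma}$ generates $K$ and has measure $\asymp (pT)^k$. Conversely, if $\alpha \in \O_K$ generates $K$, then $\mathfrak{d}$ divides the nonzero integer $(\alpha-\bar\alpha)^2$ of $F$. Taking one conjugate $\alpha_i$ from each complex pair, we obtain
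\[
N\mathfrak{d} \leq \prod_{i=1}^k|\alpha_i-\overline{\alpha_i}|^2 \leq 4^kM(\alpha). \qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm:main}. By \eqref{eq:known} and the bound for fields with a real place, $\calC_d^{\mathrm{int}}$ is contained in the stated interval. For the reverse inclusion, recall that $\calC_d^{\mathrm{int}}$ is closed.

Proposition \ref{prop:pure} gives the exponents $(1+e\tau)/(2d-2)$. These fill $(\frac{1}{2d-2},\frac{1}{d-1})$ when $d \geq 4$, and $(\frac14,\frac5{12})$ when $d = 3$. In both cases they extend beyond $\frac1d$. If $d$ is even, Proposition \ref{prop:cm} gives the exponents $(1+\tau)/(d-1+\tau)$, which fill $(\frac{1}{d-1},1)$. If $d$ is odd, Theorem \ref{thm:random} with $\epsilon \to 0$ gives the exponents $(1+\sigma)/(2+d\sigma)$, which fill $(\frac1d,\frac12)$. Theorem \ref{thm:main} follows.

\section{Generators that need not be integral}

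Theorem \ref{thm:weil} is easier, since pure fields realize all of the exponents in it.

Let $d = 2k$. The inclusion $\calC_d \subseteq [\frac{1}{2d-2},\frac12]$ follows from \eqref{eq:known} and the bound $M(K) \ll D_K^{1/2}$ of \cite[Theorem 1]{BV1}. For the converse we use Silverman's inequality \cite[Theorem 2]{Silverman}: if $K/F$ is quadratic with relative discriminant $\mathfrak{d}$, then $M(K) \gg_d (N\mathfrak{d})^{1/2}$.

Fix $\tau > 0$. For large $T$, choose four distinct primes $a,b \asymp T$ and $p,q \asymp T^\tau$. Let $K = \Q(\theta)$, where $bq^k\theta^d = ap^k$. This field has degree $d$. It contains the field $F$ of degree $k$ generated by $q\theta^2/p$, which is a $k$th root of $a/b$. The primes $a,b$ have ramification index $d$ in $K$, the primes $p,q$ have ramification index $2$, and every other ramified prime divides $d$. Hence
\[
D_K \asymp (ab)^{d-1}(pq)^k, \qquad D_F \asymp (ab)^{k-1}, \qquad N\mathfrak{d} \asymp ab(pq)^k.
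\]
Since $M(\theta) = \max\{ap^k,bq^k\} \asymp (N\mathfrak{d})^{1/2}$, we have $M(K) \asymp T^{1+k\tau}$. The resulting exponents $(1+k\tau)/(2d-2+2k\tau)$ fill $(\frac{1}{2d-2},\frac12)$.

Now let $d$ be odd, and fix $0 < \tau < 1$. Choose primes $v \asymp T$ and $u \asymp T^\tau$, let $K$ be as in Lemma \ref{lem:pure}, and put $y = (v/u)^{1/d}$. The generator $\theta - \lfloor y\rfloor$ has measure $O(uy^{d-1})$.

For the lower bound we examine coordinates in the basis of radicals, as does Dubickas \cite{Dubickas}. Let $\alpha$ be any generator, with minimal polynomial $g \in \Z[x]$. The coefficients of $g(x)/(x-\alpha)$ lie in $R_g \subseteq \O_K$ and form a $\Q$-basis of $K$. Their conjugates are $O(M(\alpha))$, because every conjugate of this polynomial has Mahler measure at most $M(\alpha)$. One of these coefficients has a nonzero coordinate along $u\theta^{d-1}$, and by Lemma \ref{lem:pure} this coordinate is at least $d^{-d}$ in absolute value. Formula \eqref{eq:purecoords} with $j = d-1$ then gives $M(\alpha) \gg uy^{d-1}$. Thus
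\[
M(K) \asymp T^{(d-1+\tau)/d} \qquad\text{and}\qquad D_K \asymp T^{(d-1)(1+\tau)}.
\]
These exponents fill $(\frac{1}{2d-2},\frac1d)$. As $\calC_d$ is closed, Theorem \ref{thm:weil} is proved.

\end{document}
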